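\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{conven}{Conventions}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\del}{\partial}
\newcommand{\vK}{\check{\mathbb{K}}}
\newcommand{\vT}{\check{T}}
\newcommand{\vd}{\check{d}}
\newcommand{\vh}{\check{h}}
\newcommand{\vi}{\check{\imath}}
\newcommand{\vk}{\check{k}}
\newcommand{\vl}{\check{l}}
\newcommand{\vm}{\check{m}}
\newcommand{\vn}{\check{n}}
\newcommand{\vw}{\check{w}}
\newcommand{\vx}{\check{x}}
\newcommand{\vy}{\check{y}}
\newcommand{\vz}{\check{z}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tb}{\tilde{b}}
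\newcommand{\tc}{\tilde{c}}

\begin{document}

\title{OPE-Algebras and their State-Field Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosellen proved that the state-field correspondence of a multiply local
OPE-algebra is an isomorphism onto the algebra of fields.
We give a short, self-contained proof.
It consists of one lemma about binomial expansions, applied twice,
and it needs neither Dong's lemma nor multiple locality.
The theorem therefore holds for every OPE-algebra.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Kapustin and Orlov \cite{KO} extended the axioms of a vertex algebra to
fields that depend on both $z$ and $\bar z$ and involve non-integral powers
of these variables.
Following Rosellen \cite{R1,R2}, we refer to the resulting objects as
OPE-algebras, after the operator product expansion.

The OPE of two local fields has infinitely many coefficients
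$a(\vz)_{(\vn)}b(\vz)$, which may be viewed as products of the two fields.
The states of an OPE-algebra $V$ have products $a_{(\vn)}b$ as well.
Rosellen's main theorem \cite[section 4, Theorem]{R2} says that the
state-field correspondence $Y:a\mapsto a(\vz)$ is an OPE-algebra
isomorphism, so that
$$
(a_{(\vn)}b)(\vz)\; =\; a(\vz)_{(\vn)}b(\vz).
$$
It assumes that $V$ is multiply local, i.e.~that every finite family of
fields of $V$ has a joint OPE.
For vertex algebras the formula goes back to Li \cite{Li2} and
Lian, Zuckerman \cite{LZ}. For holomorphic $a$ it is proven in \cite{KO}.

Rosellen's proof is the only one known to us.
It shows that the products of fields are creative, by analysing the supports
of the numerators of an OPE, and that they are local to all fields of $V$,
by a version of Dong's lemma for families of any length.
It then concludes with Goddard's uniqueness theorem.
This theorem and a linear independence result are taken from \cite{KO}.

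We prove the formula directly and never compose more than two fields.
In section \ref{S:exp} we show that the expansion of a formal series in
one domain determines its expansions in two other domains.
The reason is polynomial interpolation.
In section \ref{S:skew} one of these two implications gives skew-symmetry.
In section \ref{S:fields} the other one gives the theorem.
No result is assumed beyond the definitions of section \ref{S:opea}.
In particular, the hypothesis of multiple locality can be dropped.

The outline of the argument is classical.
For vertex algebras, associativity is deduced from locality and
skew-symmetry by Frenkel, Huang, Lepowsky \cite{FHL} and Li \cite{Li1},
and Frenkel, Ben-Zvi \cite{FB} express it in terms of three expansions of
one series.
Non-holomorphic versions, based on convergent correlation functions,
occur in \cite{HK,M,SS}.
Our computation of the expansions of $g$ in section \ref{S:fields} is the one
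by which Rosellen derives duality from locality \cite[Proposition 4]{R2}.
Our lemma is a variant of Kapustin and Orlov's linear independence result,
see \cite[Proposition 1\,i)]{R2}, which Rosellen also uses to compare
expansions \cite[section 7]{R2}.
What we add is the symmetric form of the lemma with its short proof,
and the observation that it yields both skew-symmetry and the theorem
without any study of the products of fields.

It is asked in \cite{R1} whether pairwise local fields satisfy Dong's lemma
and whether they are multiply local.
Our theorem gives Dong's lemma for the fields of an OPE-algebra.
We make no claim about arbitrary families of fields,
or about the existence theorem of \cite{R2}.

\begin{conven}
The ground field $\K$ has characteristic $0$, and $\N=\{0,1,2,\dots\}$.
Vector spaces and their subspaces are $\Z/2$-graded, and $E$ is a vector space.
We put $\zeta:=-1$ and write $\ta$ for the parity of $a$.
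Elements whose parity occurs in a formula are taken to be homogeneous.
The divided power $\del^{(n)}$ is $\del^n/n!$ for $n\in\N$
and is zero for all other $n\in\K$.
\end{conven}

\section{OPE-Algebras}
\label{S:opea}

We recall the definitions of \cite{R2}, with one additional sign convention.

\medskip

We write $\vz=(z,\bar z)$ for a pair of variables and $\vn=(n,\bar n)$ for
an element of $\K^2$, and we abbreviate $(1,1)$ to $1$.
Multi-index notation is used throughout, e.g.
$$
\vz^{\vn}=z^n\bar z^{\bar n},\qquad
\binom{\vn}{\vi}=\binom{n}{i}\binom{\bar n}{\bar\imath},\qquad
\del_{\vz}^{(\vn)}=\del_z^{(n)}\del_{\bar z}^{(\bar n)},\qquad
e^{\vw\vT}=e^{wT}e^{\bar w\bar T}.
$$
The space $E\{\vz\}$ of {\it distributions} consists of all formal sums
$a(\vz)=\sum_{\vn\in\K^2}a_{(\vn)}\vz^{-\vn-1}$ with coefficients in $E$.
Its subspace $E\langle\vz\rangle$ is spanned by the products of a monomial
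$\vz^{\vn}$ and a power series in $E[[\vz]]$.
An $\End(E)$-valued distribution is a {\it field} if it maps $E$ to
$E\langle\vz\rangle$.
The same definitions apply to several pairs of variables.

Binomials are expanded in non-negative powers of their second summand:
$$
(\vz\pm\vw)^{\vn}\; :=\;
\sum_{\vi\in\N^2}\binom{\vn}{\vi}\,\vz^{\vn-\vi}(\pm\vw)^{\vi}.
$$
Thus $a(\vx+\vw)=e^{\vw\del_{\vx}}a(\vx)$.
Let $\vK:=\{\vn\in\K^2\mid n-\bar n\in\Z\}$.
We put $(-1)^{\vn}:=(-1)^{n-\bar n}$ for $\vn\in\vK$, as usual, and
$(-1)^{\vn}:=0$ for $\vn\notin\vK$.
The second convention saves us from keeping track of supports. We have
\begin{equation}
\label{E:sign}
(-1)^{\vm+\vn}\; =\;(-1)^{\vm}(-1)^{\vn}
\qquad\text{for }\vm\in\vK,\ \vn\in\K^2.
\end{equation}
For every $\vn\in\K^2$, let
$(\vz-\vw)^{\vn}_{w>z}:=(-1)^{\vn}(\vw-\vz)^{\vn}$.
For every distribution $a(\vz)$, let $a(-\vz)$ be its image under
$\vz^{\vn}\mapsto(-1)^{\vn}\vz^{\vn}$.

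Two $\End(E)$-valued distributions $a(\vz), b(\vz)$ are {\it local} if they
have an {\it OPE}
\begin{equation}
\label{E:ope}
\begin{split}
a(\vz)b(\vw)
\; &=\;\sum_i\,(\vz-\vw)^{-\vh_i}\,p^i(\vz,\vw),
\\
\zeta^{\ta\tb}\,b(\vw)a(\vz)
\; &=\;\sum_i\,(\vz-\vw)_{w>z}^{-\vh_i}\,p^i(\vz,\vw),
\end{split}
\end{equation}
with finitely many fields $p^i(\vz,\vw)$ and exponents $\vh_i\in\vK$.
Their {\it products} are then the fields
$$
a(\vw)_{(\vn)}b(\vw)\; :=\;
\sum_i\,\del_{\vz}^{(\vh_i-1-\vn)}p^i(\vz,\vw)\big|_{\vz=\vw},
\qquad \vn\in\K^2.
$$
Proposition \ref{P:ope} will show that any choice of OPE gives the same
products.

\begin{defi}
An {\it OPE-algebra} consists of a vector space $V$, an even vector $1\in V$,
and a subspace $\cF\subset\End(V)\{\vz\}$ with the following properties.
\begin{enumerate}
\item[i)]
There are even operators $T,\bar T$ on $V$ that annihilate $1$ and satisfy
$[T,a(\vz)]=\del_z a(\vz)$ and $[\bar T,a(\vz)]=\del_{\bar z}a(\vz)$
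for all $a(\vz)\in\cF$.
\item[ii)]
We have $\cF 1\subset V[[\vz]]$, and the map
$s_1:\cF\to V,\ a(\vz)\mapsto a(\vz)1|_{\vz=0}$, is onto.
\item[iii)]
Any two homogeneous elements of $\cF$ are local.
\end{enumerate}
\end{defi}

For $a(\vz)\in\cF$ we write $a:=s_1a(\vz)$.
Since $s_1$ is even, $a$ has the parity of $a(\vz)$.
We have
\begin{equation}
\label{E:transl}
a(\vx+\vw)\,e^{\vw\vT}\; =\;e^{\vw\vT}a(\vx),
\qquad
a(\vw)1\; =\;e^{\vw\vT}a.
\end{equation}
Indeed, the first identity is the exponentiated form of i).
The second one is obtained by applying the first to $1$ and putting $\vx=0$.

Proposition \ref{P:skew} will show that $s_1$ is bijective.
Its inverse $Y:a\mapsto a(\vz)$ is the {\it state-field correspondence}.
It endows $V$ with the products $a_{(\vn)}b$.
An {\it isomorphism} of OPE-algebras is an even linear bijection that
preserves these products and the vector $1$.

\section{Three Expansions}
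\label{S:exp}

We compare three ways of imposing the relation $\vz=\vw+\vx$ on a series,
and we apply them to an OPE.

\medskip

The {\it degree} of a monomial $\vz^{\vl}\vw^{\vm}\vx^{\vn}$ is
$\vl+\vm+\vn\in\K^2$.
A series $f\in E\langle\vz,\vw,\vx\rangle$ has only finitely many terms of
each degree.
Hence the following substitutions, which preserve degrees, can be carried
out term by term:
\begin{align*}
f_{x>w}\; &:=\;f(\vx+\vw,\,\vw,\,\vx),\\
f_{w>x}\; &:=\;f(\vw+\vx,\,\vw,\,\vx),\\
f_{w>z}\; &:=\;f(\vz,\,\vw,\,(\vz-\vw)_{w>z}).
\end{align*}
All three vanish on the multiples of $z-w-x$ and of
$\bar z-\bar w-\bar x$.
This is because $(\vx+\vw)^{\vl+(1,0)}=(x+w)(\vx+\vw)^{\vl}$ and,
by \eqref{E:sign},
$(\vz-\vw)_{w>z}^{\vn+(1,0)}=(z-w)(\vz-\vw)_{w>z}^{\vn}$,
and similarly with $\vx,\vw$ interchanged or with $(0,1)$ in place of $(1,0)$.

\begin{lem}
Let $f,g\in E\langle\vz,\vw,\vx\rangle$.
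If $f_{x>w}=g_{x>w}$ then $f_{w>x}=g_{w>x}$ and $f_{w>z}=g_{w>z}$.
\end{lem}

\begin{proof}
By linearity we may take $g=0$.
The map $f\mapsto f_{x>w}$ preserves the degree, and it preserves the
exponent of $\vw$ modulo $\Z^2$.
So we may assume that $f$ is a finite sum of terms of one degree $\vd$,
with all exponents of $\vw$ in one set $\vm+\N^2$.
Replacing $\vw^{\vm+\vi}$ by $\vw^{\vm}(\vz-\vx)^{\vi}$ for $\vi\in\N^2$
changes none of the three expansions.
So we may even assume that $f$ is a finite sum
$$
f\; =\;\sum_{\vl}\,v_{\vl}\;\vz^{\vl}\,\vw^{\vm}\,\vx^{\vd-\vm-\vl},
\qquad v_{\vl}\in E.
$$
The coefficient of $\vw^{\vm+\vi}\vx^{\vd-\vm-\vi}$ in $f_{x>w}=0$ is
$\sum_{\vl}\binom{\vl}{\vi}v_{\vl}$.
The functions $\vl\mapsto\binom{\vl}{\vi}$, $\vi\in\N^2$, span the
polynomials on $\K^2$.
Hence $\sum_{\vl}P(\vl)v_{\vl}=0$ for every polynomial $P$.
A polynomial can take any prescribed values on a finite set, so $f=0$.
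\end{proof}

\begin{prop}
\label{P:ope}
Let $a(\vz), b(\vz)$ have the OPE \eqref{E:ope}, let $c\in E$, and put
$f:=\sum_i\vx^{-\vh_i}p^i(\vz,\vw)c$. Then
\begin{align*}
f_{x>w}\; &=\;a(\vx+\vw)b(\vw)c,\\
f_{w>z}\; &=\;\zeta^{\ta\tb}\,b(\vw)a(\vz)c,\\
f_{w>x}\; &=\;\sum_{\vn\in\K^2}\vx^{-\vn-1}\,
\big(a(\vw)_{(\vn)}b(\vw)\big)c.
\end{align*}
In particular, the products $a(\vw)_{(\vn)}b(\vw)$ are the same for all OPEs.
\end{prop}

\begin{proof}
Apply \eqref{E:ope} to $c$.
The substitution $\vz=\vx+\vw$ takes $\vz^{\vl}\vw^{\vm}(\vz-\vw)^{-\vh}$ to
$(\vx+\vw)^{\vl}\vw^{\vm}\vx^{-\vh}$, so it turns the first equation of
\eqref{E:ope} into the first identity.
The second identity is the second equation of \eqref{E:ope}.
The third one is Taylor's formula
$$
p^i(\vw+\vx,\vw)c\; =\;
\sum_{\vk\in\N^2}\vx^{\vk}\,\del_{\vz}^{(\vk)}p^i(\vz,\vw)c\big|_{\vz=\vw}.
$$
Since $f_{x>w}$ does not depend on the OPE, the Lemma shows that $f_{w>x}$
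does not either.
\end{proof}

\section{Skew-Symmetry}
\label{S:skew}

We obtain skew-symmetry by applying the Lemma to the action of an OPE on
the vector $1$.

\medskip

\begin{prop}
\label{P:skew}
Let $V$ be an OPE-algebra.
Then $\cF$ consists of fields, and any $a(\vz), b(\vz)\in\cF$ satisfy
\begin{equation}
\label{E:skew}
\zeta^{\ta\tb}\,b(\vw)a\; =\;e^{\vw\vT}a(-\vw)b.
\end{equation}
Moreover, $s_1:\cF\to V$ is bijective and $Y1=\id_V$.
\end{prop}

\begin{proof}
Let $f$ be the series of Proposition \ref{P:ope} for $c=1$.
By \eqref{E:transl},
$$
f_{x>w}\; =\;a(\vx+\vw)e^{\vw\vT}b\; =\;e^{\vw\vT}a(\vx)b.
$$
Since $f$ is a finite sum of monomials times power series,
the coefficient of $\vw^0$ in $f_{x>w}$ lies in $V\langle\vx\rangle$.
This coefficient is $a(\vx)b$. As $s_1$ is onto, $a(\vx)$ is a field.

Thus $g:=e^{\vw\vT}a(\vx)b$ is an element of $V\langle\vz,\vw,\vx\rangle$.
It does not involve $\vz$, so $g_{x>w}=g=f_{x>w}$.
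The Lemma gives $f_{w>z}=g_{w>z}$, that is,
$$
\zeta^{\ta\tb}\,b(\vw)a(\vz)1\; =\;e^{\vw\vT}a\big((\vz-\vw)_{w>z}\big)b.
$$
Both sides are power series in $\vz$, and \eqref{E:skew} is their
constant term.

If $b=0$ then \eqref{E:skew} gives $b(\vw)a=0$ for all $a\in V$.
Hence $s_1$ is injective.
Finally, \eqref{E:skew} and \eqref{E:transl} give
$(Y1)a=e^{\vw\vT}a(-\vw)1=a(\vx+\vw)1|_{\vx=-\vw}=a$.
\end{proof}

\section{The Algebra of Fields}
\label{S:fields}

We prove Rosellen's theorem for arbitrary OPE-algebras.

\medskip

\begin{thm}
Let $V$ be an OPE-algebra. For all $a,b\in V$ and $\vn\in\K^2$ we have
$$
(a_{(\vn)}b)(\vw)\; =\;a(\vw)_{(\vn)}b(\vw).
$$
Thus these products make $\cF$ an OPE-algebra with identity $\id_V$,
and $Y:V\to\cF$ is an OPE-algebra isomorphism.
\end{thm}

In a commutative algebra, the proof would read $a(bc)=a(cb)=c(ab)=(ab)c$.

\begin{proof}
Let $a,b,c\in V$ be homogeneous.
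Take an OPE of $a(\vx), c(\vy)$, with fields $q^j(\vx,\vy)$ and exponents
$\vk_j\in\vK$. Apply it to $b$ and substitute $\vy=-\vw$.
The exponents of $\vy$ in $(\vx-\vy)^{-\vk_j}$ and
$(\vx-\vy)_{y>x}^{-\vk_j}$ lie in $\vK$.
So by \eqref{E:sign} the substitution can be made in each factor separately,
and we get
\begin{align*}
a(\vx)c(-\vw)b
\; &=\;\sum_j\,(\vx+\vw)^{-\vk_j}\,q^j(\vx,-\vw)b,\\
\zeta^{\ta\tc}\,c(-\vw)a(\vx)b
\; &=\;\sum_j\,(\vw+\vx)^{-\vk_j}\,q^j(\vx,-\vw)b.
\end{align*}
Define
$$
g\; :=\;\zeta^{\tb\tc}\sum_j\,\vz^{-\vk_j}\,e^{\vw\vT}q^j(\vx,-\vw)b
\;\in\;V\langle\vz,\vw,\vx\rangle.
$$
In each degree, only finitely many terms of $e^{\vw\vT}$ and
$q^j(\vx,-\vw)b$ contribute, so $e^{\vw\vT}$ may be moved past the binomials.
Using \eqref{E:transl} and \eqref{E:skew}, we find
\begin{align*}
g_{x>w}
\; &=\;\zeta^{\tb\tc}\,e^{\vw\vT}a(\vx)c(-\vw)b
\; =\;\zeta^{\tb\tc}\,a(\vx+\vw)e^{\vw\vT}c(-\vw)b
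\; =\;a(\vx+\vw)b(\vw)c,\\
g_{w>x}
\; &=\;\zeta^{(\ta+\tb)\tc}\,e^{\vw\vT}c(-\vw)a(\vx)b
\; =\;(a(\vx)b)(\vw)c.
\end{align*}
In the last step, \eqref{E:skew} is applied to $c$ and to each coefficient
$a_{(\vn)}b$ of $a(\vx)b$.

Now let $f$ be the series of Proposition \ref{P:ope} for $a,b,c$.
Then $f_{x>w}=g_{x>w}$, so the Lemma gives $f_{w>x}=g_{w>x}$:
$$
\sum_{\vn\in\K^2}\vx^{-\vn-1}\big(a(\vw)_{(\vn)}b(\vw)\big)c
\; =\;
\sum_{\vn\in\K^2}\vx^{-\vn-1}(a_{(\vn)}b)(\vw)c.
$$
This is the asserted formula, and it shows that $\cF$ is closed under the
products.
By Proposition \ref{P:skew}, $Y$ is an even linear bijection with $Y1=\id_V$.
Hence $Y$ carries the OPE-algebra structure of $V$ to one on $\cF$ with the
given products and identity.
\end{proof}

The translation operators of $\cF$ are $\del_z$ and $\del_{\bar z}$.
Indeed, $Ta=a_{(-2,-1)}1$ by \eqref{E:transl}, so the Theorem and the OPE
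$a(\vz)\id_V=a(\vz)$ give $(Ta)(\vz)=\del_z a(\vz)$, and likewise for $\bar T$.

\end{document}
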